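\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title[Farey gaps in short intervals]{Horocycles in covers of $\SL(2,\R)/\SL(2,\Z)$ and the gaps between Farey fractions in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
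To a set $M$ of cosets of a finite index subgroup $H\subseteq\SL(2,\Z)$, subject to an invariance condition, Heersink attached a subset of the Farey sequence of order $Q$. He showed that its gaps in a fixed interval have a limiting distribution. We remove the condition and let the interval $I$ vary arbitrarily with $Q$. The limit law holds if and only if $r=Q\min_{a/q}\max_{x\in I}|qx-a|$ tends to infinity. The discrepancy is at least of order $r^{-2}$ and at most a negative power of $r$, which is $r^{-2/3+\epsilon}$ for congruence subgroups. In the Wasserstein distance the error is at least of order $r^{-1}$. For invariant $M$, and $H$ without exceptional eigenvalues, this order is attained in mean square over $Q$, up to logarithms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The limiting distribution of the gaps between Farey fractions was found by Hall \cite{Hall}. Athreya and Cheung \cite{AC} explained it dynamically, by exhibiting the map of Boca, Cobeli, and Zaharescu \cite{BCZ} as a first return map of the horocycle flow on $\SL(2,\R)/\SL(2,\Z)$. Heersink \cite{He} lifted their section to finite covers. This gave him a limiting gap distribution for a large family of subsets of the Farey sequence, including those defined by congruences. His theorem concerns a fixed interval, gives no rate, and assumes an invariance property of the subset. In \cite[Section 3]{He} he suggested that the interval might be allowed to shrink.

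In this paper we drop the invariance assumption, determine exactly which sequences of intervals give the limit law, and bound the rate of convergence from both sides.

Let $G=\SL(2,\R)$ and $\Gamma=\SL(2,\Z)$. Fix a finite index subgroup $H\subseteq\Gamma$ and a nonempty set $M\subseteq\Gamma/H$. For real $Q\geq1$, let $\FF_M(Q)$ consist of the reduced fractions $\frac aq\in[0,1]$ with $q\leq Q$ and
\[\begin{pmatrix}q'&a'\\-q&-a\end{pmatrix}H\in M,\]
where $\frac{a'}{q'}$ is the next larger reduced fraction with $q'\leq Q$. We call $M$ \emph{invariant} if it is closed under left multiplication by $\sm1{-1}01$. This is the hypothesis of \cite{He}.

Let $I\subseteq[0,1]$ be a closed interval of positive length. If $\FF_M(Q)\cap I=\{x_0<\cdots<x_n\}$ with $n\geq1$, let $\nu_{Q,I}$ be the probability measure that assigns mass $\frac1n$ to each normalized gap $n(x_j-x_{j-1})/(x_n-x_0)$. The behavior of $\nu_{Q,I}$ is governed by
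\[r=Q\,\omega(I),\qquad\text{where}\quad\omega(I)=\min_{q\in\N,\ a\in\Z}\ \max_{x\in I}|qx-a|.\]
We have $\frac12|I|\leq\omega(I)\leq2|I|^{1/2}$, and $r\geq1$ whenever $\nu_{Q,I}$ is defined.

Let $\theta\in[0,\frac12)$ be the least number such that the nonzero spectrum of the Laplacian on $H\backslash\mathbb H$ lies in $[\frac14-\theta^2,\infty)$, and put
\[\beta=\min\{\tfrac23,\,1-2\theta\}.\]
Implied constants depend only on $H$ and $M$, unless we indicate otherwise. Our first main result is the following.

\begin{theorem}\label{T1}
Let $M\subseteq\Gamma/H$ be any nonempty set. There is a probability measure $\nu_M$ on $[0,\infty)$, with a continuous and piecewise real-analytic density and with $\nu_M(\xi,\infty)\asymp\xi^{-2}$ for $\xi\geq1$, such that the following holds. For all $Q$ and $I$ with $r\geq1$,
\begin{equation}\label{e11}
\#(\FF_M(Q)\cap I)=\frac{3\,\#M}{\pi^2[\Gamma:H]}\,Q^2|I|\left(1+O(r^{-\beta}\log^32r)\right).
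\end{equation}
Whenever $\FF_M(Q)\cap I$ has at least two elements,
\begin{equation}\label{e12}
r^{-2}\ \ll\ \sup_{\xi\geq0}\big|\nu_{Q,I}[0,\xi]-\nu_M[0,\xi]\big|\ \ll\ r^{-\beta}\log^32r.
\end{equation}
\end{theorem}

Since $\nu_M$ has no atoms, weak convergence to $\nu_M$ is equivalent to uniform convergence of the distribution functions. So Theorem \ref{T1} settles the question of shrinking intervals.

\begin{corollary}\label{C1}
For any intervals $I_Q\subseteq[0,1]$, the measures $\nu_{Q,I_Q}$ are defined for large $Q$ and converge weakly to $\nu_M$ if and only if $Q\,\omega(I_Q)\to\infty$.
\end{corollary}

In particular, $Q|I_Q|\to\infty$ is sufficient. The intervals $[0,C/Q]$ show that this is the best condition on the length alone. Much shorter intervals are allowed away from rationals of small denominator. Indeed, if $x\in I$, then $\omega(I)^2\geq\frac12|I|\,q|qx-a|$ for some $a$ and some $q\leq2/|I|$. Hence for intervals containing a fixed badly approximable number, the condition is just $Q^2|I_Q|\to\infty$. For intervals containing a fixed typical number, $|I_Q|\geq Q^{-2}(\log Q)^{1+\epsilon}$ suffices.

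For congruence subgroups, Kim and Sarnak \cite{KS} proved that $\theta\leq\frac7{64}$, so $\beta=\frac23$. This gives the following.

\begin{corollary}\label{C2}
If $H$ is a congruence subgroup, the supremum in \eqref{e12} is $O((Q|I|)^{-2/3+\epsilon})$ for every $\epsilon>0$, with a constant depending also on $\epsilon$. This applies to the fractions $\frac aq$ for which $(a,q)$ lies in a prescribed set of residue classes to a fixed modulus.
\end{corollary}

The best earlier rates known to us for a general fixed subinterval, or for congruences involving the numerator, come from Weil's bound for Kloosterman sums and have the shape $Q^{-1/2+\epsilon}$ \cite{ABCZ,BHS}. That method reaches intervals of length $Q^{-1/2+\epsilon}$ \cite[Remark 1]{He}. By dynamical methods, Osman, Southerland, and Wang \cite{OSW} obtained the rate $Q^{-1/15}\log Q$ for the full Farey sequence. They note that the exponent can be raised to $\frac13$, and they also treat lattice surfaces. In the special case where $I=[0,1]$ and only the denominators are subject to congruences, M\"obius summation gives $Q^{-1}\log Q$ for bounded $\xi$ (see \cite{BHS}), which is better than \eqref{e12}.

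Quadratic tails for the slope gaps of lattice surfaces are due to Kumanduri, Sanchez, and Wang \cite{KSW}. Aggarwal, Ghosh, and Marklof \cite{AGM} prove limit laws in intervals shrinking to a fixed point, for fractions with denominators in a short range. The square of $r$ is comparable to the parameter in Str\"ombergsson's equidistribution theorem for smooth functions \cite{St2} (see also \cite{St1}), and the sufficiency in Corollary \ref{C1} could also be derived from that theorem.

Our second main result identifies the true rate for most $Q$. We measure it by the Wasserstein distance
\[W(Q,I)=\int_0^\infty\big|\nu_{Q,I}[0,\xi]-\nu_M[0,\xi]\big|\,d\xi.\]

\begin{theorem}\label{T2}
For every $M$, we have $W(Q,I)\gg r^{-1}$ whenever $\nu_{Q,I}$ is defined. If $M$ is invariant, $Q_0\in\N$, and $r=Q_0\,\omega(I)$ exceeds a suitable constant, then
\[\Bigg(\frac1{Q_0}\sum_{Q_0\leq Q<2Q_0}W(Q,I)^2\Bigg)^{1/2}\ll r^{-1+2\theta}\log^4r.\]
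\end{theorem}

When $\theta=0$, the two bounds agree up to the logarithms. This is the case for $H=\Gamma$ and for the principal congruence subgroups of level at most $226$ \cite{BLS}, and Selberg's conjecture predicts it for all congruence subgroups. For such $H$, invariant $M$, and fixed $I$, we obtain $W(Q,I)=Q^{-1+o(1)}$ along a set of integers $Q$ of density one.

We do not prove the exponent $1-2\theta$ for every individual $Q$. For a fixed interval, our exponent $\frac23$ amounts to an error $N^{2/3+\epsilon}$ in counting $N$ objects, as in Selberg's bound for the hyperbolic circle problem \cite[Theorem 12.1]{Iw}. Square root cancellation in that problem and its relatives has recently been proved for almost every base point \cite{CD,Vo}, but in our problem the base point is not free.

In Section \ref{sec:2} we recall the lifted Poincar\'e section and interpret $r$ in terms of lattices. Section \ref{sec:3} contains the main analytic step, an equidistribution estimate for horocycles against discontinuous functions. Section \ref{sec:4} turns it into a count of visits to the section. In Section \ref{sec:5} we describe the return time function, and in particular the long gaps. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{sec:6} and \ref{sec:7}.

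\section{The lifted Poincar\'e section and the width of a segment}\label{sec:2}

Put $X=G/H$ and
\[h_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix},\quad u_y=\begin{pmatrix}1&y\\0&1\end{pmatrix},\quad g_t=\begin{pmatrix}e^{-t/2}&0\\0&e^{t/2}\end{pmatrix},\quad d_\alpha=\begin{pmatrix}\alpha&0\\0&\alpha^{-1}\end{pmatrix},\]
so that $g_th_s=h_{e^ts}g_t$ and $g_tu_y=u_{e^{-t}y}g_t$. A point $z=gH$ determines the lattice $L(z)=g\Z^2$. A \emph{Farey vector} of $z$ is a primitive $v=(v_1,v_2)\in L(z)$ with $0<v_1\leq1$. Its \emph{time} is $s(v)=v_2/v_1$. We have
\begin{equation}\label{e21}
s(\tilde v)-s(v)=\frac{\det(v,\tilde v)}{v_1\tilde v_1},
\end{equation}
so the times of distinct Farey vectors differ by at least $1/(v_1\tilde v_1)\geq1$.

The Farey vector that follows $v$ in time, called its successor, is the unique $v'\in L(z)$ with
\[\det(v,v')=1,\qquad v_1'\leq1<v_1+v_1'\]
(see \cite{AC}). The \emph{label} of $v$ is the coset $(v\ v')^{-1}z\in\Gamma/H$, where $(v\ v')$ is the matrix with columns $v$ and $v'$. We say that $v$ is \emph{marked} if its label is in $M$. Let $\PP(z)$ be the set of times of the marked vectors. A \emph{gap} is a component of $\R\setminus\PP(z)$.

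Let $\Sigma$ be the set of points that have a Farey vector of time $0$. Each can be written uniquely as $d_\alpha u_y\gamma H$, with
\[(\alpha,y,\gamma H)\in(0,1]\times[0,1)\times\Gamma/H.\]
We give each sheet of $\Sigma$ the measure $dm=\alpha\,d\alpha\,dy$. Let $\Omega_M\subseteq\Sigma$ be the set where the Farey vector of time $0$ is marked. Then $\PP(z)=\{s:h_sz\in\Omega_M\}$. Let $R_M$ be the first return time to $\Omega_M$. These objects are those of \cite[Section 4]{He}, in different coordinates. As shown there, $d\mu=dm\,ds$ defines a Haar measure on $X$, and
\[\mu(X)=\tfrac{\pi^2}6[\Gamma:H],\qquad m(\Omega_M)=\tfrac12\#M.\]

Now let $I=[x,x+|I|]$, and put
\[z_Q=g_{2\log Q}\,h_x\sm01{-1}0H,\qquad N=Q^2|I|.\]
The Farey vectors of $z_Q$ are the vectors $(q/Q,\,Q(a-qx))$ with $\frac aq$ reduced and $1\leq q\leq Q$. Such a vector has time $Q^2(\frac aq-x)$ and label $\sm{q'}{a'}{-q}{-a}H$. Hence
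\begin{equation}\label{e22}
\PP(z_Q)\cap[0,N]=\{Q^2(x'-x):x'\in\FF_M(Q)\cap I\}.
\end{equation}

For any $z\in X$ and $N>0$, define the \emph{width} of the segment $\{h_sz:0\leq s\leq N\}$ by
\[r(z,N)=\min_{0\neq v\in L(z)}\ \max_{0\leq s\leq N}|v_2-sv_1|.\]
Then $r(z_Q,Q^2|I|)=Q\,\omega(I)$. Let $\rho(z)$ be the length of a shortest nonzero vector of $L(z)$ in the maximum norm. By Minkowski's theorem $\rho(z)\leq1$, and directly from the definition,
\begin{equation}\label{e23}
\tfrac12\sqrt N\,\rho(g_{-\log N}z)\leq r(z,N)\leq2\sqrt N\,\rho(g_{-\log N}z)\leq2\sqrt N.
\end{equation}
Also $r(g_tz,e^tN)=e^{t/2}r(z,N)$.

\section{Equidistribution of horocycles against discontinuous functions}\label{sec:3}

Let $B_\delta$ be the open ball of radius $\delta$ about the identity in a fixed right-invariant Riemannian metric on $G$. For a bounded Borel function $f:X\to\R$, put
\[\osc_\delta f(z)=\sup_{B_\delta z}f-\inf_{B_\delta z}f,\qquad\|f\|_*=\sup|f|+\sup_{\delta>0}\frac1\delta\int_X\osc_\delta f\,d\mu.\]

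\begin{proposition}\label{P1}
Let $z\in X$ and
\[\EE(t)=\int_0^1f(g_th_sz)\,ds-\frac1{\mu(X)}\int_Xf\,d\mu.\]
If $r=e^{t/2}\rho(z)\geq2$, then
\[|\EE(t)|\ll\|f\|_*\,r^{-\beta}\log^3r,\qquad\|\EE\|_{L^2[t,t+2]}\ll\|f\|_*\,r^{-1+2\theta}\log^3r.\]
\end{proposition}

The proof starts from the differential equation used by Ratner \cite{Ra}, Burger \cite{Bu}, and Str\"ombergsson \cite{St2}. The bounds in \cite{Bu,St2} involve Sobolev norms of order three or four. We need a bound that loses only one derivative, and only half a derivative in mean square. To get it, we start the equation at a time depending on the frequency of the function, and we solve it for the whole tempered spectrum at once by d'Alembert's formula.

\subsection{Smooth functions}

Let $A$, $U$, $V$ denote differentiation along the left actions of $g_t$, $u_y$, $h_s$. By a \emph{smooth vector} we mean a smooth function on $X$ with all its derivatives in $L^2(X)$. For $T\geq1$, put
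\[S_T(f)^2=\sum_{k=0}^2T^{-2k}\sum_{\deg Z=k}\|Zf\|_2^2,\]
where $Z$ runs over the monomials in $A,U,V$.

\begin{lemma}\label{L1}
For every smooth vector $F$, every $z\in X$, and every $\tau'\in\R$,
\[\int_{\tau'}^{\tau'+1}\!\!\int_{-2}^2|F(g_\tau h_sz)|^2\,ds\,d\tau\ll\rho(z)^{-2}\left(\|F\|_2^2+e^{-2\tau'}\|UF\|_2^2\right).\]
\end{lemma}

\begin{proof}
Since $U(F\circ g_{\tau'})=e^{-\tau'}(UF)\circ g_{\tau'}$, we may assume that $\tau'=0$. For every $z'\in X$,
\[|F(z')|^2\ll\int_0^1(|F|^2+|UF|^2)(u_yz')\,dy.\]
The elements $u_yg_\tau h_s$ that occur fill a fixed compact subset of $G$, on which $dy\,d\tau\,ds$ is comparable to Haar measure. It remains to show that $g\mapsto gz$ is $O(\rho^{-2})$-to-one on this set, where $\rho=\rho(z)$.

For this we count the bounded $g\in G$ that preserve $L(z)$. Take a reduced basis $b_1,b_2$ of $L(z)$, with lengths comparable to $\rho$ and $1/\rho$. There are $O(1)$ choices for $gb_1$. Then $gb_2$ is determined modulo $gb_1$ and has length $O(1/\rho)$, which leaves $O(\rho^{-2})$ choices.
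\end{proof}

Fix a smooth function $\phi$ supported in $[-2,2]$, and a point $z\in X$. For a smooth vector $F$, put
\[Y_F(\tau)=e^{\tau/2}\int\phi(s)F(g_\tau h_sz)\,ds.\]

\begin{lemma}\label{L2}
Let $f$ be a smooth vector of mean zero, $T\geq1$, and $t\geq\log T+2$. Then, with constants depending also on $\phi$,
\[|Y_f(t)|\ll\frac{t\,(T+e^{\theta t}T^{1/2})}{\rho(z)}S_T(f),\qquad\|Y_f\|_{L^2[t,t+2]}\ll\frac{t\,e^{\theta t}T^{1/2}}{\rho(z)}S_T(f).\]
\end{lemma}

\begin{proof}
The Casimir operator $\CC=VU-(A+\frac12)^2$ is essentially self-adjoint and commutes with $G$. On functions on $H\backslash\mathbb H$ it is the positive Laplacian minus $\frac14$. By Bargmann's classification \cite{Ba}, its spectrum on the functions of mean zero is contained in the union of
\begin{itemize}
\item the half-line $[0,\infty)$;
\item finitely many eigenvalues $-\theta_j^2$ with $0<\theta_j\leq\theta$, from the complementary series;
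\item the numbers $-\kappa^2$ with $\kappa\in\{\frac12,1,\frac32,\ldots\}$, from the discrete series.
\end{itemize}
Write $f=f^0+\sum_jf_{\theta_j}+\sum_\kappa f_\kappa$ accordingly. Bounded functions of $\CC$ preserve smooth vectors and commute with $A,U,V$. So this decomposition is orthogonal for $S_T$, and it converges locally uniformly by Sobolev's inequality.

We have $Y_F'=Y_{(A+1/2)F}$ and $\partial_s[(UF)(g_\tau h_sz)]=e^\tau(VUF)(g_\tau h_sz)$. Integration by parts therefore gives
\begin{equation}\label{e31}
Y_F''+Y_{\CC F}=\Xi_F,\qquad\text{where}\quad\Xi_F(\tau)=-e^{-\tau/2}\int\phi'(s)(UF)(g_\tau h_sz)\,ds.
\end{equation}
Put $\tau_0=\log T$, $J=[\tau_0,\tau_0+1]$, and $\NN(F)=\rho(z)^{-1}T^{1/2}S_T(F)$. Then
\begin{equation}\label{e32}
\|Y_F\|_{L^2(J)}\ll\NN(F),\qquad\int_{\tau_0}^\infty|\Xi_F|\,d\tau\ll\NN(F),\qquad\sup_J|Y_F|\ll T^{1/2}\NN(F).
\end{equation}
The first bound is Lemma \ref{L1}. The second is Lemma \ref{L1} for $UF$, summed over unit intervals. Lemma \ref{L1} for $(A+\frac12)F$ gives $\|Y_F'\|_{L^2(J)}\ll T\NN(F)$, and the third bound follows from $\sup_J|Y|^2\leq\|Y\|^2+2\|Y\|\|Y'\|$.

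Let $\eta$ be a translate of a fixed smooth function, equal to $0$ on $(-\infty,\tau_0]$ and to $1$ on $[\tau_0+1,\infty)$. We treat the three parts of the spectrum in turn.

\smallskip\noindent\emph{The part $f^0$.} Put $F_\xi=\cos(\xi\sqrt\CC)f^0$ and $\Psi(\xi,\tau)=Y_{F_\xi}(\tau)$. Then $\NN(F_\xi)\leq\NN(f)$, the function $\Psi$ is smooth and even in $\xi$, and \eqref{e31} gives
\[(\partial_\tau^2-\partial_\xi^2)(\eta\Psi)=\eta\,\Xi_{F_\xi}-\eta''\Psi+2\partial_\tau(\eta'\Psi).\]
As $\eta\Psi$ vanishes for $\tau\leq\tau_0$, d'Alembert's formula yields
\[Y_{f^0}(t)=2\int_J\eta'(\tau)\Psi(t-\tau,\tau)\,d\tau+\int_0^{t-\tau_0}\!\!\int_{\tau_0}^{t-\xi}\big(\eta\,\Xi_{F_\xi}-\eta''\Psi\big)\,d\tau\,d\xi.\]
By \eqref{e32}, the double integral is $O(t\NN(f))$ and the single integral is $O(T^{1/2}\NN(f))$. Moreover, the square of the $L^2[t,t+2]$ norm of the single integral is
\[\ll\int_{t-\tau_0-1}^{t-\tau_0+2}\int_J|\Psi(\xi,\tau)|^2\,d\tau\,d\xi\ll\NN(f)^2.\]

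\smallskip\noindent\emph{The complementary series.} If $\CC F=-\lambda^2F$ and $Y=Y_F$, then
\begin{equation}\label{e33}
(\partial_\tau^2-\lambda^2)(\eta Y)=\eta\,\Xi_F-\eta''Y+2(\eta'Y)'.
\end{equation}
For $\lambda=\theta_j$, we recover $Y(t)$ by integrating the right side against $\lambda^{-1}\sinh(\lambda(t-\tau))$ over $\tau\leq t$. After integrating the last term by parts, \eqref{e32} gives $|Y(t)|\ll e^{\theta t}\NN(f)$.

\smallskip\noindent\emph{The discrete series.} For $\lambda=\kappa$ and $F=f_\kappa$, convolve the right side of \eqref{e33} with $-e^{-\kappa|\tau|}/(2\kappa)$. The result is a bounded solution of \eqref{e33}. It differs from $\eta Y$ by $c(z)e^{\kappa\tau}$ for some constant $c(z)$, since both are bounded as $\tau\to-\infty$.

As a function of $z$, the expression $e^{-\tau/2}Y(\tau)$ tends to $0$ in $L^2(X)$ as $\tau\to\infty$. This is the mean ergodic theorem for the horocycle flow, which is ergodic on $X$. Since $\kappa\geq\frac12$, it follows that $c(z)=0$ for almost every $z$. For these $z$, integration by parts and \eqref{e32} give
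\[|Y(t)|\ll(\kappa^{-1}+e^{-\kappa})\NN(f_\kappa)\ll\kappa^{-1}\NN(f_\kappa),\]
because $t\geq\tau_0+2$. By continuity this holds for all $z$. By Cauchy's inequality, the sum over $\kappa$ is $O(\NN(f))$. Adding the three contributions proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

We may assume that $\|f\|_*=1$ and that $r$ is large. We prove both bounds together. Choose $\delta=2^{-j_0}\geq1/r$, with $\delta\asymp r^{-2/3}$ for the first bound and $\delta\asymp r^{-1}$ for the second.

Let $k_j$ be a smooth probability density on $G$, supported in $B_{2^{-j}}$, whose derivatives of order $k$ have $L^1$ norm $O(2^{jk})$. Put
\[f^+(z)=\sup_{B_\delta z}f,\qquad f^-(z)=\inf_{B_\delta z}f,\qquad f_j^\pm(z)=\int_Gk_j(g)f^\pm(gz)\,dg.\]
Then $f_{j_0}^-\leq f\leq f_{j_0}^+$, and the integrals of these three functions differ by at most $\delta$. So, up to an error $O(\delta)$, it suffices to treat the bounded function $F$ obtained from $f^\pm_{j_0}$ by subtracting its mean.

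For $1\leq j\leq j_0$, a derivative of order $k\in\{0,1,2\}$ of $f_j^\pm-f_{j-1}^\pm$ is the integral of $f^\pm(gz)$ against a kernel of mean zero. This kernel is supported in $B_{2^{1-j}}$ and has $L^1$ norm $O(2^{jk})$. Hence the derivative is $O(2^{jk}\osc_{2^{2-j}}f)$, and
\[S_{2^j}(f_j^\pm-f_{j-1}^\pm)\ll2^{-j/2}.\]
Also $S_1(f_0^\pm)\ll1$. We apply Lemma \ref{L2} with $T=2^j$ and sum over $j$. For $z'\in X$ and $e^2r\leq e^{t'}\leq r^2$, this gives
\begin{equation}\label{e34}
\int\phi(s)F(g_{t'}h_sz')\,ds\ll\frac{\mathcal K}{\rho(z')e^{t'/2}}.
\end{equation}
Here $\mathcal K=\delta^{-1/2}\log r+r^{2\theta}\log^2r$ if the left side is taken in absolute value, and $\mathcal K=r^{2\theta}\log^2r$ if it is taken in the norm of $L^2[t',t'+2]$.

It remains to cut $[0,1]$ into pieces to which \eqref{e34} applies. A subdivision for the same purpose appears in \cite{St2}. Write $\rho=\rho(z)$ and $\lambda_i=2^{-i}\rho^2$, so that $e^t\lambda_0=r^2$. Let $i_0$ be the largest $i$ with $e^t\lambda_i\geq e^2r$. Then $i_0\ll\log r$ and $\lambda_{i_0}\ll1/r$. Take $\phi\geq0$ of integral $1$ and supported in $[-1,1]$, and put $\psi(s)=\int_{s/2}^s\phi$, which is supported in $[-2,2]$. At a cost of $O(1/r)$, we replace the indicator of $[0,1]$ by its convolution with $\lambda_{i_0}^{-1}\phi(s/\lambda_{i_0})$. This convolution equals
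\begin{equation}\label{e35}
\int_0^1\frac1{\lambda_0}\phi\Big(\frac{s-s_0}{\lambda_0}\Big)\,ds_0+\sum_{i=1}^{i_0}\bigg(\psi\Big(\frac s{\lambda_i}\Big)-\psi\Big(\frac{s-1}{\lambda_i}\Big)\bigg).
\end{equation}
For $\chi\in\{\phi,\psi\}$, $s_0\in[0,1]$, and $\lambda\leq1$, we have
\[\int\chi\Big(\frac{s-s_0}\lambda\Big)F(g_th_sz)\,ds=\lambda\int\chi(s)F(g_{t+\log\lambda}h_sz')\,ds,\qquad z'=g_{-\log\lambda}h_{s_0}z,\]
and $\rho(z')\geq\frac12\lambda^{1/2}\rho$. So by \eqref{e34}, each term of the sum in \eqref{e35} contributes $O(\mathcal K/r)$.

For the integral in \eqref{e35} we have $\lambda=\rho^2$, and we use the nondivergence estimate
\begin{equation}\label{e36}
|\{s_0\in[0,1]:\rho(z')<\epsilon\}|\leq8\epsilon\qquad(0<\epsilon\leq\tfrac14).
\end{equation}
This is the simplest case of the argument in \cite{KM}. A primitive $v\in L(z)$ corresponds to the vector $(\rho v_1,(v_2-s_0v_1)/\rho)$ of $L(z')$. Let $J_v(\epsilon)$ be the set of $s_0\in[0,1]$ for which this vector has norm less than $\epsilon$. Its second coordinate is linear in $s_0$ and has size at least $\frac12$ somewhere on $[0,1]$. Hence $|J_v(\epsilon)|\leq8\epsilon|J_v(\frac12)|$. The sets $J_v(\frac12)$ are disjoint for nonparallel $v$, as the lattice is unimodular. This proves \eqref{e36}.

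We now use the trivial bound where $\rho(z')<1/r$, and \eqref{e34} elsewhere. By \eqref{e36}, the integral in \eqref{e35} contributes $O(\mathcal Kr^{-1}\log r)$. The points $z'$ stay fixed as the time runs over $[t,t+2]$, so all these estimates hold in both norms. The total error is $O(\delta+\mathcal Kr^{-1}\log r)$, which gives both assertions.\qed

\section{Counting visits to the section}\label{sec:4}

For $i\geq0$, let $\Sigma_i$ be the strip $2^{-i-1}<\alpha\leq2^{-i}$ of $\Sigma$. A \emph{monotone arc} is a compact curve along which both $\alpha$ and $y$ are weakly monotone. We say that a Borel function on $\Sigma$ has \emph{complexity} at most $P$ on $\Sigma_i$ if, in the interior of each sheet of $\Sigma_i$, it is locally constant off a union of at most $P$ monotone arcs. For a function $w$ on $\Sigma$, put
\[\EE_w(z,N)=\sum_{0\leq s\leq N,\ h_sz\in\Sigma}w(h_sz)-\frac N{\mu(X)}\int_\Sigma w\,dm.\]

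\begin{proposition}\label{P2}
Let $P\geq1$, $|w|\leq P$, and $r=r(z,N)\geq1$.
\begin{enumerate}
\item[(a)] If $w$ has complexity at most $2^iP$ on $\Sigma_i$ for each $i$, then $\EE_w(z,N)\ll_PNr^{-\beta}\log^32r$.
\item[(b)] If $w$ has complexity at most $P$ on each $\Sigma_i$ and vanishes for $\alpha>\alpha_1$, then
\[\bigg(\int_0^2|\EE_w(g_\tau z,e^\tau N)|^2\,d\tau\bigg)^{1/2}\ll_PN\left(\alpha_1r^{-1+2\theta}\log^32r+r^{-2}\right).\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{e21}, the visits with $\alpha\leq4/r$ are at least $r^2/16$ apart. So the strips with $2^i>r/4$ contribute $O(1+N/r^2)$ to both terms of $\EE_w$. This is $O(N/r^2)$ by \eqref{e23}.

Now let $2^i\leq r/4$, and let $w_i$ be the restriction of $w$ to $\Sigma_i$. Multiplication by $d_{2^i}$ maps $\Sigma_i$ onto $\Sigma_0$ and carries $w_i$ to a function $\tilde w$ of the same complexity. We have
\[\EE_{w_i}(z,N)=\EE_{\tilde w}(d_{2^i}z,4^{-i}N),\]
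and the segment on the right has width $2^{-i}r$.

We thicken $\tilde w$ along the flow. Put $f(h_sp)=\tilde w(p)$ for $p\in\Sigma_0$ and $0\leq s<1$, and $f=0$ elsewhere. This is well defined because visits to $\Sigma$ are at least $1$ apart. Then $\int f\,d\mu=\int\tilde w\,dm$, and the integral of $f$ along a horocycle segment equals the sum of $\tilde w$ over the visits, up to $O_P(1)$.

Suppose that $\tilde w$ has complexity at most $P_i$, where $P_i\geq1$. Then $f$ is locally constant off the images of the faces of the flow boxes and of the sets $(\text{arc})\times[0,1]$. A monotone arc has bounded length, so each of these $O(P_i)$ sets is covered by $O(\delta^{-2})$ balls of radius $\delta\leq1$. Hence $\|f\|_*\ll_PP_i$. Proposition \ref{P1} and \eqref{e23} now give
\[\EE_{w_i}(z,N)\ll_PP_i\,4^{-i}N(2^{-i}r)^{-\beta}\log^32r.\]
The term $O_P(1)$ has been absorbed, since $4^{-i}N\gg(2^{-i}r)^2$. The same bound holds in mean square with $1-2\theta$ in place of $\beta$. We sum over all $i$ for (a), using $\beta\leq\frac23$, and over $2^{-i-1}<\alpha_1$ for (b).
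\end{proof}

\section{The return time function}\label{sec:5}

Let $p=(\alpha,y,\gamma H)\in\Sigma$. The lattice $L(p)$ consists of the vectors
\[v=\big(\alpha(j+ky),\,k/\alpha\big),\]
which we index by $(j,k)\in\Z^2$. The Farey vector of time $0$ has index $(1,0)$, and we call it $e$. For $v_1\neq0$, put
\[\sigma(v)=\alpha s(v)=k/v_1.\]
If $v'$ has index $(j',k')$, put $B=\sm j{j'}k{k'}$. Then $\det(v,v')=1$ means that $B\in\Gamma$, or equivalently that
\begin{equation}\label{e51}
v_1k'-v_1'k=\alpha.
\end{equation}
If $v$ is a Farey vector with successor $v'$, its label is $B^{-1}\gamma H$. In particular, the label of $e$ has the form $u_{-j'}\gamma H$. So for invariant $M$, the vector $e$ is marked exactly when $\gamma H\in M$.

By \eqref{e21}, the difference of the times of two nonparallel vectors with fixed indices has the form
\begin{equation}\label{e52}
\alpha^{-2}\varphi(y),\qquad\text{with }1/\varphi\text{ a polynomial of degree at most }2.
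\end{equation}
In any strip, a level set of such a function is a union of $O(1)$ monotone arcs.

\subsection{Short gaps}\label{sec:5.1}

\begin{lemma}\label{L3}
Let $\Lambda\in\N$. In each sheet of $\Sigma$, the set of indices of the marked vectors with $|\sigma(v)|\leq\Lambda$ is locally constant off the curves
\[\alpha(j+ky)=l/\Lambda,\qquad j,k,l\in\Z,\quad|k|\leq3\Lambda,\quad1\leq l\leq\Lambda.\]
These curves are monotone, and they are straight lines in the coordinates $(\alpha,\alpha y)$. A region in which $1/\alpha$ varies by at most $L$ meets $O_\Lambda(1+L)$ of them.
\end{lemma}

\begin{proof}
A vector $v$ with $v_1>0$ is marked and has $|\sigma(v)|\leq\Lambda$ exactly when its index is the first column of some $B\in\Gamma$ with $B^{-1}\gamma H\in M$ and
\[|k|/\Lambda\leq v_1\leq1,\qquad v_1'\leq1<v_1+v_1'.\]
If $k=0$, then $v=e$ and $k'=1$. Otherwise $1\leq|k|\leq\Lambda$, and \eqref{e51} gives $|k'|\leq2\Lambda$. So these inequalities can change only on the listed curves. On such a curve we have $j=l/(\Lambda\alpha)+O(\Lambda)$, which proves the last assertion.
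\end{proof}

For $c\geq0$, let $\chi_c$ be the indicator of $\{p\in\Omega_M:R_M(p)>c\}$, and put
\[\Phi(c)=\int_\Sigma\chi_c\,dm,\qquad\text{so that}\quad\Phi(0)=\tfrac12\#M.\]
Let $c\leq\Lambda$. Since $R_M\geq1/\alpha$, we have $\chi_c=\chi_0$ for $\alpha<1/\Lambda$. Lemma \ref{L3} cuts the part of $\Omega_M$ with $\alpha\geq1/\Lambda$ into finitely many polygons in the coordinates $(\alpha,b)=(\alpha,\alpha y)$. On each polygon, either $R_M>\Lambda$, or
\[R_M=\frac k{\alpha(j\alpha+kb)}\]
for a fixed index $(j,k)$. We draw two conclusions.

First, for $c\leq\Lambda$ the function $\chi_c$ has complexity $O_\Lambda(2^i)$ on $\Sigma_i$. If $M$ is invariant, its complexity is $O_\Lambda(1)$.

Second, $\Phi'$ is continuous and piecewise real-analytic, by the argument of \cite[Section 5.3]{He}. Indeed, $dm=d\alpha\,db$, and a polygon contributes $c^{-2}\int d\alpha/\alpha$ to $-\Phi'(c)$. The integral is taken along the part of the hyperbola $b=-j\alpha/k+1/(c\alpha)$ inside the polygon. The hyperbola meets each edge in at most two points, and these points are algebraic functions of $c$.

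\subsection{Long gaps}\label{sec:5.2}

To make our estimates uniform in $c$, we attach each long gap to a Farey vector with small first coordinate.

\begin{lemma}\label{L4}
There is an integer $K\geq1$ such that $r(z,N)\leq K$ whenever $\PP(z)\cap[0,N]$ is empty.
\end{lemma}

\begin{proof}
If $\alpha>\frac34$ and $y>\frac12$, then the successor of $e$ has index $(0,1)$, so $e$ has label $\gamma H$. Hence $\Omega_M$ contains $(\frac34,1]\times(\frac12,1)\times M$. Apply Proposition \ref{P2}(a) to the indicator of this set.
\end{proof}

Put $K_1=K+1$. The \emph{window} of a Farey vector $v$ is the interval $|s-s(v)|\leq K_1/v_1$.

\begin{lemma}\label{L5}
There are constants $\alpha_0,C>0$ with the following property. For every $p=(\alpha,y,\gamma H)\in\Sigma$ with $\alpha\leq\alpha_0$, there is a set $\OO\subseteq[-K_1,K_1]$ such that:
\begin{enumerate}
\item[(i)] $\OO$ is a union of integers and of closed intervals with integer endpoints, it contains $\pm[K,K_1]$, and it does not meet $(0,1)$;
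\item[(ii)] the part of $\PP(p)$ in the window of $e$ is within Hausdorff distance $C$ of $\alpha^{-1}\OO$;
\item[(iii)] $\OO$ depends only on $\gamma H$ and on whether $e$ and its predecessor are marked. If $M$ is invariant, it depends only on $\gamma H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B\in\Gamma$ with $kk'>0$, put
\[Z(B)=\operatorname{sgn}(k)\cdot\big[\max(|k|,|k'|),\,|k+k'|\big].\]
Let $\OO'$ be the union of those $Z(B)$ for which $B^{-1}\gamma H\in M$. Define $\OO$ to be $\OO'\cap[-K_1,K_1]$, with $0$ added if $e$ is marked, and with $-1$ added if the predecessor of $e$ is marked.

The predecessor has $B=\sm j1{-1}0$ and $\sigma=-1+O(\alpha)$. If it is marked and $M$ is invariant, then $(Bu_1)^{-1}\gamma H\in M$. In that case $Z(Bu_1)=[-2,-1]$ already lies in $\OO'$. This proves (iii).

Suppose that $B\in\Gamma$, $kk'\neq0$, $v_1>0$, and $|\sigma(v)|\leq K_1$. Then $v_1/|k|\geq1/K_1$. For small $\alpha$, \eqref{e51} shows that $v_1'<0$ if $kk'<0$, and that $v_1'\geq1/(2K_1)$ if $kk'>0$. In the latter case, by \eqref{e21}, the three numbers $\sigma(v)$, $\sigma(v+v')$, $\sigma(v')$ span an interval of length at most $2K_1^2\alpha$. Moreover, $v$ is then a Farey vector with successor $v'$ if and only if
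\begin{equation}\label{e53}
|\sigma(v)|\geq|k|,\qquad|\sigma(v')|\geq|k'|,\qquad|\sigma(v+v')|<|k+k'|.
\end{equation}

Let $v$ be a marked vector in the window, other than $e$ and its predecessor. Then $kk'>0$, and \eqref{e53} shows that the interval spanned by the three numbers meets $Z(B)$. So $\sigma(v)$ is within $O(\alpha)$ of $\OO'$.

Next we show that $\pm[K,K_1]\subseteq\OO'$. Otherwise, for small $\alpha$, the set $\PP(p)$ misses a closed interval $J$ of length $1/(3\alpha)$ on which $K<|\alpha s|<K_1$. Lemma \ref{L4} gives a primitive $v\in L(p)$ with $|v_2-sv_1|\leq K$ on $J$, and hence with $|v_1|\leq6K\alpha$. As $h_se=(\alpha,-\alpha s)$, we obtain
\[|\det(e,v)|\leq K\alpha+6KK_1\alpha<1.\]
So $v=\pm e$, which contradicts $|\alpha s|>K$. This proves (i), and it shows that every point of $\PP(p)$ in the window is within $O(1)$ of $\alpha^{-1}\OO$.

Conversely, let $Z$ be a unit interval in $Z(B)\cap[-K_1,K_1]$, where $B^{-1}\gamma H\in M$. Choose $n_H\geq1$ such that $u_{n_H}$ lies in every conjugate of $H$ in $\Gamma$. Replacing $B$ by $u_{ln_H}B$ with $l\in\Z$ changes neither $Z(B)$ nor $B^{-1}\gamma H$. As $l$ varies,
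\[1/\sigma(v)=\alpha(j/k+y+ln_H)\]
runs through an arithmetic progression of difference $n_H\alpha$. So the numbers $\sigma(v)$ are $O(\alpha)$-dense in $Z$. Whenever $\sigma(v)\in Z$ is more than $2K_1^2\alpha$ from the ends of $Z$, condition \eqref{e53} holds and $v$ is marked. This completes the proof of (ii).
\end{proof}

We decrease $\alpha_0$ so that $1/\alpha_0>\max(2K_1,10C)$, and we put $C_0=2K/\alpha_0$. A Farey vector with first coordinate at most $\alpha_0$ is called a \emph{pivot}. By \eqref{e21}, distinct pivots have disjoint windows.

For $c\geq C_0$, define $w_c$ on $\Sigma$ as follows. If $\alpha\leq\alpha_0$, then $w_c(p)$ is the number of gaps of length greater than $c$ contained in the window of $e$. Otherwise $w_c(p)=0$.

\begin{lemma}\label{L6}
The following hold uniformly for $c\geq C_0$.
\begin{enumerate}
\item[(i)] We have $w_c\leq2K$. Also $w_c=0$ for $\alpha>2K_1/c$, and $w_c\geq1$ for $\alpha<1/(c+2C)$.
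\item[(ii)] The complexity of $w_c$ on $\Sigma_i$ is $O(2^i)$, and it is $O(1)$ if $M$ is invariant.
\item[(iii)] For $c\leq c'\leq c+1$, we have $\int(w_c-w_{c'})\,dm\ll(c'-c)c^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L5}, the gaps longer than $4C$ in the window correspond bijectively to the components $(n_1,n_2)$ of $[-K_1,K_1]\setminus\OO$. The endpoints of such a gap are within $C$ of $n_1/\alpha$ and $n_2/\alpha$. There is at least one component, and there are at most $2K$. This gives (i).

Consider the bands
\[|l/\alpha-c|\leq2C+1,\qquad l=1,\ldots,2K.\]
Outside them, $w_c$ and $w_{c'}$ both equal the number of components with $(n_2-n_1)/\alpha>c$. By Lemma \ref{L5}(iii), this number changes only where $\OO$ does. For invariant $M$, that never happens within a sheet. For general $M$, it happens on $O(2^i)$ arcs in $\Sigma_i$, by Lemma \ref{L3}.

In a band, $1/\alpha$ varies by $O(1)$. So by Lemma \ref{L3}, the list of marked indices in the window is locally constant off $O(1)$ arcs. An endpoint of a gap longer than $4C$ is either $e$, or a vector with $1\leq|k|\leq K_1$ and $\sigma(v)=n+O(\alpha)$ for an integer $n$ with $1\leq|n|\leq K$. In the second case $j=k/(n\alpha)+O(1)$. Therefore only $O(1)$ pairs of indices can bound such a gap anywhere in the band. Adding the level sets at height $c$ of the corresponding functions \eqref{e52} proves (ii).

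For each of these pairs and each $y$, the condition $c<\alpha^{-2}\varphi(y)\leq c'$ confines $\alpha^2$ to an interval of relative length $O((c'-c)/c)$. Since $\alpha\ll1/c$ and $dm=\frac12d(\alpha^2)\,dy$, this proves (iii).
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:6}

Let $z_Q$ and $N=Q^2|I|$ be as in \eqref{e22}. Let $n_Q(c)$ be the number of gaps of $\PP(z_Q)$ that are longer than $c$ and have both endpoints in $[0,N]$. Thus $n_Q(0)=n$ when $\nu_{Q,I}$ is defined. Put
\[E_Q(c)=n_Q(c)-\frac{N\Phi(c)}{\mu(X)}.\]

\subsection{Counting gaps}

Assume that $Q>K$, and let $J$ be a gap of length $R>C_0$. Take a closed subinterval of $J$ of length greater than $C_0$. By Lemma \ref{L4}, there is a primitive $v$ with $|v_2-sv_1|\leq K$ on this subinterval, so $|v_1|\leq\alpha_0$. Also $v_1\neq0$, since the nonzero vertical vectors of $L(z_Q)$ have length at least $Q$. So $\pm v$ is a pivot whose window contains the subinterval. As windows are disjoint, the same pivot serves for all larger subintervals. Thus $J$ lies in the window of a unique pivot $v$, and
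\begin{equation}\label{e61}
v_1\leq2K/R,\qquad|v_2-sv_1|\leq K\quad(s\in J).
\end{equation}

At most two windows of pivots contain $0$ or $N$. Hence, for $c\geq C_0$, the sum of $w_c$ over the visits to $\Sigma$ during $[0,N]$ is $n_Q(c)+O(1)$. The same is true of $\chi_c$, for every $c\geq0$. Fix $c\geq C_0$, take $I=[0,1]$, and let $Q\to\infty$ in Proposition \ref{P2}(a). This shows that $\int w_c\,dm=\Phi(c)$. So Section \ref{sec:5.1} and Lemma \ref{L6} give
\begin{equation}\label{e62}
\Phi(c)\asymp(1+c)^{-2},\qquad\Phi'(c)\ll(1+c)^{-3}.
\end{equation}

Let $r_0$ be a sufficiently large constant, and note that $Q\geq r$. We apply Proposition \ref{P2}(a) to $\chi_c$ for $c\leq C_0$, and to $w_c$ for $c>C_0$. This gives
\begin{equation}\label{e63}
E_Q(c)\ll Nr^{-\beta}\log^3r\qquad(r\geq r_0,\ c\geq0).
\end{equation}
The case $c=0$ proves \eqref{e11} for $r\geq r_0$. For $1\leq r<r_0$, \eqref{e11} is trivial, since $\PP(z_Q)$ has at most $N+1$ points in $[0,N]$.

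We also need information on the largest gaps.

\begin{lemma}\label{L7}
Let $Q>K$.
\begin{enumerate}
\item[(i)] Every subinterval of $[0,N]$ that misses $\PP(z_Q)$ has length at most $2KN/r$.
\item[(ii)] For $c\geq C_0$, we have $n_Q(c)\ll1+N/c^2$.
\item[(iii)] If $N>4Kr$ and $c\geq\max(C_0,4Kr)$, then $n_Q(c)\leq2K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear function bounded by $K$ on a subinterval of length $N'$ is bounded by $2KN/N'$ on $[0,N]$. So (i) follows from Lemma \ref{L4}.

By \eqref{e61} and \eqref{e21}, the pivots of the gaps longer than $c$ have times at least $c^2/(4K^2)$ apart. Each accounts for at most $2K$ such gaps. This gives (ii).

For (iii), let $v^*$ attain the minimum in the definition of $r(z_Q,N)$, so that $|v_1^*|\leq2r/N$. Let $v$ be the pivot of a gap counted by $n_Q(c)$. Computing the determinant at a time in that gap and using \eqref{e61}, we get
\[|\det(v,v^*)|\leq\frac{2Kr}c+\frac{2Kr}N<1.\]
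So $v$ is parallel to $v^*$, and all these gaps have the same pivot.
\end{proof}

\subsection{The upper bound}

Put
\[\Delta_\infty=\frac{\mu(X)}{\Phi(0)}=\frac{\pi^2[\Gamma:H]}{3\,\#M},\qquad\nu_M(\xi,\infty)=\frac{\Phi(\Delta_\infty\xi)}{\Phi(0)}.\]
By Section \ref{sec:5.1} and \eqref{e62}, this defines a probability measure with the stated density and tail.

The scaled mean gap is $\Delta=Q^2(x_n-x_0)/n\geq1$, and
\[\nu_{Q,I}(\xi,\infty)=n_Q(\Delta\xi)/n.\]
Let $r\geq r_0$. Then $n\asymp N$ by \eqref{e63}, and $Q^2(x_n-x_0)=N(1+O(1/r))$ by Lemma \ref{L7}(i). Hence
\begin{equation}\label{e64}
\Delta-\Delta_\infty\ll\frac1r+\frac{|E_Q(0)|}N,\qquad\frac{n_Q(c)}n-\frac{\Phi(c)}{\Phi(0)}=\frac1n\Big(E_Q(c)-E_Q(0)\frac{\Phi(c)}{\Phi(0)}\Big).
\end{equation}
By \eqref{e62}, $\Phi(\Delta\xi)-\Phi(\Delta_\infty\xi)\ll|\Delta-\Delta_\infty|$ uniformly in $\xi$. Together with \eqref{e63} and \eqref{e64}, this proves the upper bound in \eqref{e12}. For $r<r_0$ that bound is trivial.

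\subsection{The lower bound}

Let $D$ denote the supremum in \eqref{e12}. First suppose that $r\geq r_0$. Then $n\asymp N$ and $\Delta\asymp1$, and $N\geq r^2/4>4Kr$. By parts (iii) and (i) of Lemma \ref{L7}, there is a constant $C_1\geq1$ such that
\[\nu_{Q,I}(\xi,\infty)\leq C_1/N\quad(\xi\geq C_1r),\qquad\nu_{Q,I}(\xi,\infty)=0\quad(\xi\geq C_1N/r).\]
Let $C_2$ be a large constant. Put $\xi_0=C_1r$ if $N\geq C_2r^2$, and $\xi_0=C_1C_2r$ otherwise. Since $\nu_M(\xi,\infty)\gg\xi^{-2}$, in both cases we have
\begin{equation}\label{e65}
\nu_M(\xi,\infty)-\nu_{Q,I}(\xi,\infty)\geq\tfrac12\nu_M(\xi,\infty)\gg r^{-2}\qquad(\xi_0\leq\xi\leq2\xi_0).
\end{equation}
So $D\gg r^{-2}$.

Now suppose that $r<r_0$. As $\nu_M$ has no atoms, $D\geq1/(2n)$. Since $n\leq N$, this gives $D\gg1$ if $N\leq\max(K^2,4Kr_0)$. Otherwise $Q>K$, and Lemma \ref{L7}(iii) applies with $c=C_3=\max(C_0,4Kr_0)$. Using $\Delta\geq1$, we obtain
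\[D\geq\max\Big\{\frac1{2n},\ \nu_M(C_3,\infty)-\frac{2K}n\Big\}\gg1.\]
This completes the proof of Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T2}}\label{sec:7}

For $r\geq r_0$, the lower bound follows by integrating \eqref{e65} over $[\xi_0,2\xi_0]$, as $\xi_0\asymp r$. For $r<r_0$, we have just seen that $D\gg1$. Distribution functions are monotone and $\nu_M$ has a bounded density, so $W(Q,I)\gg D^2\gg1$.

Now let $M$ be invariant, and put $r=Q_0\,\omega(I)\geq r_0$ and $N=Q_0^2|I|$. For $Q_0\leq Q\leq2Q_0$, the width and length of the corresponding segment are comparable to $r$ and $N$. Since $\Phi$ is monotone and integrable,
\[\int_0^\infty|\Phi(\Delta\xi)-\Phi(\Delta_\infty\xi)|\,d\xi=\Big|\frac1\Delta-\frac1{\Delta_\infty}\Big|\int_0^\infty\Phi(c)\,dc.\]
So \eqref{e64} gives
\[W(Q,I)\ll\frac1r+\frac{|E_Q(0)|}N+\frac1N\int_0^\infty|E_Q(c)|\,dc.\]
By parts (i) and (ii) of Lemma \ref{L7} and by \eqref{e62}, the range $c\geq r$ contributes $O(N/r)$ to the last integral.

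For $c\leq r$ we average over $Q$. Write $Q=e^{\tau/2}Q_0$, so that $z_Q=g_\tau z_{Q_0}$ and $Q^2|I|=e^\tau N$. Because $M$ is invariant, Proposition \ref{P2}(b) applies to $\chi_c$ for $c\leq C_0$, with $\alpha_1=1$. It also applies to $w_c$ for $c>C_0$, with $\alpha_1=2K_1/c$. Therefore
\[\bigg(\frac1{Q_0}\int_{Q_0}^{2Q_0}|E_Q(c)|^2\,dQ\bigg)^{1/2}\ll N\bigg(\frac{r^{-1+2\theta}\log^3r}{1+c}+\frac1{r^2}\bigg).\]
We integrate over $0\leq c\leq r$ and use Minkowski's inequality to obtain
\[\bigg(\frac1{Q_0}\int_{Q_0}^{2Q_0}W(Q,I)^2\,dQ\bigg)^{1/2}\ll r^{-1+2\theta}\log^4r.\]
Finally, $W(Q,I)$ depends only on $\lfloor Q\rfloor$, so the integral over $Q$ equals the sum in Theorem \ref{T2}.\qed

\end{document}
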